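\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\HH}{\textup{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zl}{\Z_{(\ell)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}

\title[On Schwald's criterion]{On Schwald's criterion for irreducible holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

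\begin{document}

\begin{abstract}
We give a simpler proof that a compact K\"ahler manifold with $\h^1(X,\,\O_X)=0$, whose holomorphic $2$-forms are spanned by a symplectic form, is simply connected. The theorem of Hiss--Szczepa\'nski and Lutowski on flat manifolds, which carries the known proof, is proved here from an elementary congruence, without Brauer trees. The classification of finite simple groups is still used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

Beauville's definition of an \emph{irreducible holomorphic symplectic manifold} includes simple connectedness \cite{Bea83}. Schwald showed that a cohomological condition suffices \cite[Theorem~1]{Sch20}.

\begin{thm}
\label{main}
Suppose that the holomorphic $2$-forms on a compact K\"ahler manifold $X$ form a line spanned by a symplectic form $\sigma$. Then $X$ is simply connected if and only if $\h^1(X,\,\O_X)=0$.
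\end{thm}

The difficulty is to exclude flat manifolds. For this Schwald quotes the following theorem of Lutowski \cite[Theorem~1]{Lut18}. A representation is \emph{homogeneous} if its irreducible summands are all isomorphic.

\begin{thm}
\label{flat}
Let $0\to\Lambda\to\Gamma\to G\to1$ be a torsion-free extension of a finite group $G$ by a lattice $\Lambda$ on which $G$ acts faithfully. If $V=\Q\otimes\Lambda$ is homogeneous, then $G$ is trivial.
\end{thm}

Lutowski in turn quotes the main step of Hiss--Szczepa\'nski \cite{HS91}, who treated irreducible $V$. That step goes through the finite simple groups and shows that no character lies in all principal blocks and also at a prescribed vertex of the Brauer trees, see \cite[Section~3]{Lut18}. We know of no proof of Theorem~\ref{main} other than this chain of three papers.

The present note replaces the whole chain and uses no result from it. We keep its strategy of passing to a flat manifold and then to a simple subnormal subgroup of $G$. The simplification lies in the next step. One congruence, Lemma~\ref{key}, which comes from splitting an extension of modules, excludes all infinite families of simple groups without block theory, Deligne--Lusztig theory or character tables. For example, all groups of Lie type of rank at least three are handled by one operator and their order formulas.

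We do not remove the classification of finite simple groups. We also quote one finite computation, concerning the $26$ sporadic groups, from \cite{BMO06}. The other tools are standard and are stated where they are needed.

\section{Reduction to flat manifolds}

We use the decomposition theorem in the following form \cite[Th\'eor\`eme~1 and Propositions~2,~3]{Bea83}. The universal covering of a compact Ricci-flat K\"ahler manifold is a K\"ahler product of a flat $\C^k$ and compact factors $X_i$ with holonomy $\mathrm{SU}(m)$, $m\geq3$, or $\mathrm{Sp}(m)$. The decomposition is unique up to the order of the $X_i$. A factor of the first kind has no holomorphic $2$-forms. On a factor of the second kind a symplectic form generates the algebra of holomorphic forms.

The following proposition is essentially in \cite[Sections~3--5]{Sch20}. Our proof replaces the Lefschetz formula and the character computations used there by a count of orbits and an idempotent. Euler characteristics are compared in a similar way in \cite{Bea83} and \cite[Proposition~A.1]{HN11}.

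\begin{pro}
\label{reduction}
Let $X$ be as in Theorem~\ref{main}. Then $X$ is simply connected, or $X=\C^k/\Gamma$ with $k>0$ for a group $\Gamma$ satisfying the hypotheses of Theorem~\ref{flat}, where $\Lambda$ is the subgroup of translations.
\end{pro}

\begin{proof}
As $K_X$ is trivial, $X$ has a Ricci-flat K\"ahler metric by Yau's theorem, and $\sigma$ is parallel by Bochner's principle. Write $\tilde X=\C^k\times X_1\times\dots\times X_r$ for the universal covering. The holonomy group of $X_i$ fixes no nonzero tangent vector of $X_i$, so the pullback of $\sigma$ has no mixed terms. It is thus a sum $\sigma_0+\sigma_1+\dots+\sigma_r$ of symplectic forms on the factors, and every $X_i$ is of the second kind. The group $\Gamma=\pi_1(X)$ preserves this sum and the decomposition, so it fixes $\sigma_0$ and permutes $\sigma_1,\dots,\sigma_r$. In particular $\sigma_0$ descends to $X$, where it is a multiple of $\sigma$. Hence $k=0$ or $r=0$.

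Let $k=0$, so that $\Gamma$ is finite. The nonzero monomials in the $\sigma_i$ form a basis $\mathcal M$ of the holomorphic forms on $\tilde X$. They have even degree and are permuted by $\Gamma$. By Hodge symmetry and Riemann--Roch,
\[
|\mathcal M|=\chi(\tilde X,\,\O_{\tilde X})=|\Gamma|\cdot\chi(X,\,\O_X)=|\Gamma|\cdot|\mathcal M/\Gamma|.
\]
So every orbit has $|\Gamma|$ elements. The monomial $1$ is fixed, and therefore $\Gamma$ is trivial.

Let $r=0$. Then $\Gamma$ acts freely on $\C^k$ by affine isometries, so it is torsion-free. By Bieberbach's theorem its translations form a full lattice $\Lambda$ and its linear parts form a finite group $G$. Let $c\in\Q G$ be the central idempotent of a homogeneous component of $V$. It acts $\C$-linearly on $\R\otimes\Lambda=\C^k$. It is invariant under $g\mapsto g^{-1}$, because rational characters are. Hence the $G$-invariant $2$-form $\sigma_0(cx,cy)$ equals $\sigma_0(x,cy)$ and is not zero. It descends to $X$, so it is a multiple of $\sigma_0$ and thus non-degenerate. This forces $c$ to act as the identity.
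\end{proof}

\section{A congruence}
\label{congruence}

In this section and the next we assume the hypotheses of Theorem~\ref{flat}. Let $\alpha\in\HH^2(G,\Lambda)$ be the class of the extension. As $\Gamma$ is torsion-free, $\alpha$ is nonzero on every subgroup of prime order. Consequently
\begin{equation}
\label{special}
\text{for $H\leq G$, every prime dividing $|H|$ divides the order of $\alpha|_H$.}
\end{equation}

\subsection*{Reduction modulo a prime}
Let $W$ be a rational representation of a finite group $H$ and $L\subset W$ an invariant full lattice. The composition factors of $L/\ell L$ do not depend on $L$ \cite[Section~15.2]{Ser77}.

\begin{defi}
We call $W$ \emph{$\ell$-linked} if $\HH^0(H,E)\neq0$ or $\HH^1(H,E)\neq0$ for one of these composition factors $E$.
\end{defi}

\begin{lem}
\label{linked}
Let $S\leq G$ be subnormal and $\ell$ a prime dividing $|G|$. Then every irreducible $\Q S$-submodule of $V$ is $\ell$-linked.
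\end{lem}

\begin{proof}
By \eqref{special} the group $\HH^2(G,\Lambda)$ has an element of order $\ell$. It comes from $\HH^1(G,\Lambda/\ell\Lambda)$, so $\HH^1(G,E)\neq0$ for a composition factor $E$ of $\Lambda/\ell\Lambda$. As $V$ is homogeneous, this settles the case $S=G$.

Now let $K$ be normal in $H$, and let $W$ be an irreducible $\Q H$-module that is $\ell$-linked through $E$. If $E^K=0$, then $\HH^1(H,E)$ is nonzero and injects into $\HH^1(K,E)$. So in any case $\HH^0(K,E)$ or $\HH^1(K,E)$ is nonzero, and the same holds for some composition factor of $E|_K$. Thus one irreducible summand of $W|_K$ is $\ell$-linked. The others are its $H$-conjugates by Clifford's theorem, so they are $\ell$-linked too. The claim follows by induction along a subnormal series.
\end{proof}

\subsection*{Operators}
Fix a subnormal subgroup $S\leq G$. By a \emph{constituent} we mean an irreducible $\C S$-submodule of $\C\otimes V$. We write $\eps\colon\Q S\to\Q$ for the sum of the coefficients, and $e_H=\frac1{|H|}\sum_{h\in H}h$ for a subgroup $H$.

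\begin{lem}
\label{key}
Let $\ell$ be a prime dividing $|G|$, and let $z\in\Zl S$ annihilate a constituent $Y$. Assume that $z$ is central, or that $S$ is generated by subgroups $H$ of order prime to $\ell$ with $ze_H=e_Hz$. Then $\eps(z)\equiv0\pmod\ell$.
\end{lem}

\begin{proof}
Choose an irreducible $\Q S$-submodule $W\subset V$ such that $Y$ occurs in $\C\otimes W$. Having rational coefficients, $z$ annihilates the Galois conjugates of $Y$ and hence $W$. So it annihilates the composition factor $E$ provided by Lemma~\ref{linked}. If $E$ is trivial, we are done. Otherwise there is a non-split extension of $\F_\ell S$-modules
\[
0\to E\to M\to\F_\ell\to0.
\]
Suppose that $\eps(z)\not\equiv0$. Then $zM$ is a line complementary to $E$. If $z$ is central, this line is $S$-stable. Under the other assumption it is stable under each $e_H$, which acts on it as on $M/E$, namely as the identity. So it is fixed by each $H$ and hence by $S$. In both cases the extension splits, a contradiction.
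\end{proof}

\begin{cor}
\label{central}
Let $Y$ be a nontrivial constituent and $\ell$ a prime dividing $|G|$.
\begin{enumerate}
\item[(a)] If a central $z\in\Z S$ acts on $Y$ as an integer $\lambda$, then $\lambda\equiv\eps(z)\pmod\ell$.
\item[(b)] The integer $|S|/\dim Y$ is divisible by $\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a) apply Lemma~\ref{key} to $z-\lambda$. For (b) let $\chi$ be the sum of the distinct Galois conjugates of the character of $Y$. The central idempotent $c=\frac{\dim Y}{|S|}\sum_{g}\chi(g^{-1})g$ acts as the identity on $Y$ and has $\eps(c)=0$. If (b) failed, $1-c$ would lie in $\Zl S$ and contradict Lemma~\ref{key}.
\end{proof}

\section{Simple subnormal subgroups}

\begin{pro}
\label{simple}
No subnormal subgroup $S\leq G$ is non-abelian and simple.
\end{pro}

The proof takes up this section. Suppose that $S$ is such a subgroup. It has a nontrivial constituent $Y$, because $G$ acts faithfully. By the classification \cite{GLS94}, $S$ is sporadic, alternating of degree $n\geq7$, a simple group of Lie type, or the Tits group ${}^2F_4(2)'$. Here we count the alternating groups of degrees $5$ and $6$ as $\PSL_2(4)$ and $\PSL_2(9)$.

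\subsection*{Sporadic groups}
For each prime $\ell$ dividing $|S|$, the idempotent $b$ of the principal $\ell$-block is a central element of $\Zl S$ with $\eps(b)=1$. By Lemma~\ref{key} it does not annihilate $Y$, so $Y$ lies in all principal blocks. For a sporadic group, only the trivial representation has this property. This is a finite check on the $26$ character tables, carried out with GAP by Bessenrodt--Malle--Olsson \cite{BMO06}. We have not repeated their computation.

\subsection*{Alternating groups}
Let $S=\mathfrak A_n$ with $n\geq7$, and embed $Y$ in an irreducible representation of $\mathfrak S_n$. Central elements of $\Z\mathfrak S_n$ act on it as integers. With the Jucys--Murphy elements $J_i=\sum_{j<i}(j\;i)$, the element
\[
z=\sum_{i=2}^nJ_i^2=\binom n2+(\text{sum of all $3$-cycles})
\]
is central and lies in $\Z\mathfrak A_n$. Its eigenvalue $\lambda$ is non-negative, as the $J_i$ are self-adjoint. Moreover $\lambda<\eps(z)$, as the $3$-cycles act nontrivially. By Corollary~\ref{central}(a), the product $\Pi$ of the primes up to $n$ satisfies
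\[
\Pi\leq\eps(z)=1^2+2^2+\dots+(n-1)^2<n^3/3.
\]
This is false for $7\leq n\leq9$, where $\eps(z)\leq204<210=\Pi$. It is false for $11\leq n\leq19$, where $\Pi\geq2310$, and for $20\leq n\leq39$, where $\Pi\geq30030$. For $n\geq40$, Bertrand's postulate gives primes in $(n/8,n/4]$, $(n/4,n/2]$ and $(n/2,n]$, so $\Pi>30n^3/64>n^3/3$.

For $n=10$, the sum of the $45$ transpositions acts as an integer $c$ with $|c|<45$. Its square lies in $\Z\mathfrak A_{10}$, so $c^2\equiv45^2\pmod{210}$. The primes $2,3,5$ force $c=\pm15$, which fails modulo $7$.

\subsection*{Groups of Lie type}
Let $S$ be of Lie type over $\F_q$, where $q=p^f$. We use the order formulas and the following standard facts \cite{Car72}, \cite[\S\S65--67]{CR87}. The group $S$ has a $BN$-pair, and by \emph{rank} we mean the rank of this pair. The Borel subgroup $B$ contains a Sylow $p$-subgroup $U$ of $S$ as a normal subgroup with abelian quotient. The minimal parabolic subgroups $P_s=B\cup BsB$, one for each simple reflection $s$, generate $S$. Their indices are $[P_s:B]=q_s+1$ for powers $q_s$ of $p$. The Steinberg representation is irreducible of dimension $|U|$, so Corollary~\ref{central}(b) with $\ell=p$ shows that
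\begin{equation}
\label{steinberg}
\text{the Steinberg representation is not a constituent.}
\end{equation}

We call a prime \emph{admissible} if it divides $|S|$ but none of the $|P_s|$. Such primes come from Zsigmondy's theorem \cite{Zsi92}: for integers $a,k\geq2$ there is a prime $\ell$ modulo which $a$ has order $\ord_\ell(a)=k$, unless $(a,k)=(2,6)$, or $k=2$ and $a+1$ is a power of $2$.

\subsection*{Rank one}
Here $S$ is $\PSL_2(q)$, $\PSU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$. Put $u=|U|$. Then $[S:B]=u+1$, the group $U$ has two orbits on $S/B$, distinct conjugates of $U$ meet trivially, and $B\neq U$.

We first show that we can choose $Y$ with $Y^U\neq0$. Let $\Lambda'$ be the intersection of $\Lambda$ with the sum of the nontrivial irreducible $\Q S$-submodules of $V$. The perfect group $S$ acts trivially on the lattice $\Lambda/\Lambda'$, so $\HH^2(S,\Lambda/\Lambda')=0$ and $\alpha|_S$ lifts to $\HH^2(S,\Lambda')$. Take a prime $\ell$ dividing $[B:U]$. By \eqref{special} the $\ell$-part of $\HH^2(B,\Lambda')$ is nonzero. It equals the $\ell$-part of $\HH^2(B/U,(\Lambda')^U)$, so $(\Lambda')^U\neq0$, as required.

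Thus $Y$ is a summand of $I=\Ind_B^S\theta$ for a linear character $\theta$ of $B/U$. We have $\dim I^U=2$, and every irreducible summand of $I$ has a nonzero $U$-fixed vector. So either $I=Y$, or $I=Y\oplus Y'$ with $Y'$ irreducible and $\dim Y^U=\dim (Y')^U=1$.

Let $z$ be the sum of all $p$-elements of $S$, including $1$. Then $\eps(z)=u^2$, and the trace of $z$ on $Y$ is $u(u+1)\dim Y^U-u\dim Y$. Hence $z$ acts on $Y$ as $\lambda=u$ in the first case and as $\lambda=u\dim Y'/\dim Y$ in the second. In the second case the eigenvalues on $Y$ and $Y'$ are positive integers with product $u^2$. (This is the rank one case of an argument of Alvis \cite{Alv79}.) In both cases $\lambda=u^2/p^m$, where $m>0$ because $Y$ is nontrivial.

Write $u^2=p^k$. Corollary~\ref{central}(a) for the prime $p$ gives $m<k$. For every other prime $\ell$ dividing $|S|$ it gives $p^m\equiv1\pmod\ell$. A prime with $\ord_\ell(p)=k$ divides $u+1$, so it would give the contradiction $k\mid m$. Only Zsigmondy's exceptions remain. If $u=8$, then $S=\PSL_2(8)$, and the primes $3$ and $7$ again give $k\mid m$. If $u=p$ and $p+1$ is a power of $2$, then $S=\PSL_2(p)$ and $|B/U|=(p-1)/2$ is odd. By \eqref{steinberg} we have $\theta\neq1$. Hence $\theta\neq\theta^{-1}$, and $I$ is irreducible by Mackey's criterion. Then $|S|/\dim Y=p(p-1)/2$ is odd, contrary to Corollary~\ref{central}(b).

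\subsection*{Rank two}
A prime $\ell$ with $\ord_\ell(q)=d$ is admissible for the following values of $d$.
\[
\begin{array}{c|ccccccc}
\text{type}&A_2&B_2&G_2&{}^2A_3&{}^2A_4&{}^3D_4&{}^2F_4\\ \hline
d&3&4&3&6&10&12&12
\end{array}
\]
Such a prime exists except for ${}^2A_3(2)$, which we treat as the isomorphic group $B_2(3)$. The building of $S$ is a connected graph $\Delta$ with vertices $S/P_1\sqcup S/P_2$ and edges $S/B$, and its first homology affords the Steinberg representation. With coefficients in $\Zl$, its chain complex gives an exact sequence
\[
0\to\HH_1(\Delta)\to C_1\to C_0\to\Zl\to0.
\]
The modules $C_0$ and $C_1$ are projective, because the stabilizers have order prime to $\ell$. Hence $\Hom_S(\HH_1(\Delta),\Zl\otimes\Lambda)$ maps onto $\HH^2(S,\Zl\otimes\Lambda)$, which is nonzero by \eqref{special}. This contradicts \eqref{steinberg}.

The same argument with $\ell=13$ applies to the Tits group, acting on the building of ${}^2F_4(2)$, in which it has index two. By Clifford's theorem it yields a constituent of dimension divisible by $2^{11}$. This is the $2$-part of $|S|$, contrary to Corollary~\ref{central}(b).

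\subsection*{Rank at least three}
Write $|U|=q^N$. In the following table $\nu$ is the largest odd number not exceeding $n$, and $D$ is the least common multiple of the listed numbers $d$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c|c}
\text{type}&N&d&D\\ \hline
A_r,\ r\geq3&r(r+1)/2&r,\ r+1&r(r+1)\\
D_r,\ r\geq5\text{ odd}&r(r-1)&r,\ 2r-2&2r(r-1)\\
E_6&36&8,\ 9&72\\
E_7,\ E_8&63,\ 120&7,\ 8,\ 9&504\\
{}^2A_{n-1},\ n\geq6&n(n-1)/2&2\nu-4,\ 2\nu&2\nu(\nu-2)\\
{}^2D_r,\ r\geq4&r(r-1)&2r-2,\ 2r&2r(r-1)\\
{}^2E_6&36&8,\ 18&72\\ \hline
B_r,\ C_r,\ r\geq3&r^2&2r-2,\ 2r&2r(r-1)\\
D_r,\ r\geq4\text{ even}&r(r-1)&2r-4,\ 2r-2&2(r-1)(r-2)\\
F_4&24&8,\ 12&24
\end{array}
\]
In the upper part $D\geq2N$. In the lower part $D\geq N$, and the longest element $w_0$ of the Weyl group is central.

\begin{lem}
\label{orders}
Admissible primes exist. If $p^j\equiv1$ modulo all of them, then $fD$ divides $j$. For untwisted $S$, so does $12f$.
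\end{lem}

\begin{proof}
The primes dividing some $|P_s|$ divide $q(q^2-1)$ in the untwisted types. In the twisted types they divide $q(q^4-1)$ or, for ${}^2A_{n-1}$ with $n$ odd, $q^3+1$. Let $d$ be a listed number, or $d=3$, or $d=4$ if $S$ is untwisted. By the order formulas every prime with $\ord_\ell(q)=d$ is admissible. Unless $q^d=64$, Zsigmondy's theorem gives such a prime with $\ord_\ell(p)=fd$, so $fd\mid j$. In particular $j$ is even, since in each type one of our numbers $d$ is even and different from $6$. If $q^d=64$, then $q\in\{2,4\}$ and $\ord_7(q)=3$. So $7$ is admissible, and again $fd=6$ divides $j$.
\end{proof}

Put $e=e_B$. The Hecke algebra $\mathcal H=e\,\Q S\,e$ has the basis $t_w=ewe$, indexed by the Weyl group, and $t_vt_w=t_{vw}$ whenever the lengths add \cite[\S67]{CR87}. It contains the idempotents $e_{P_s}=(e+q_st_s)/(1+q_s)$, so the eigenvalues of $t_s$ on $Y^B$ lie in $\{1,-1/q_s\}$. For $t=t_{w_0}$ we have $t\,t_s=t_{w_0sw_0}\,t$. Hence $t^2$ is central in $\mathcal H$, and so is $t$ in the lower part of the table.

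We apply Lemma~\ref{key} with admissible primes and the subgroups $P_s$. Taking $z=e$ shows that $Y^B\neq0$. (Guralnick--Tiep \cite{GT11} find such fixed vectors in modules with nonzero first cohomology.) So $Y^B$ is an irreducible module over $\C\otimes\mathcal H$, and $t^2$ acts on it as a scalar $\lambda$. As $t$ is self-adjoint, $\lambda\geq0$.

We find $\lambda$ by Springer's determinant argument, cf.\ \cite[Theorem~9.2.2]{GP00}. A reduced expression $w_0=s_1\cdots s_a$ involves every simple reflection and satisfies $\prod_i q_{s_i}=q^N$. On $Y^B$ we get
\[
\lambda^{\dim Y^B}=\prod_i\det(t_{s_i})^2,
\]
which is an integral power of $p$. The Galois conjugates of $\lambda$ belong to the Galois conjugates of $Y$, so they are non-negative solutions of the same equation. Hence $\lambda$ is rational, and
\[
\lambda=p^{-m}\quad\text{for an integer $m$ with}\quad 0\leq m\leq2fN.
\]
If $m=0$, all $t_s$ act as $1$ and $Y$ is trivial. If $m=2fN$, all $t_s$ act as $-1/q_s$, which characterizes the Steinberg representation. So $0<m<2fN$.

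Lemma~\ref{key} for $z=t^2-p^{-m}e$ gives $p^m\equiv1$ modulo all admissible primes. By Lemma~\ref{orders} we get $fD\mid m$, which is impossible in the upper part of the table.

In the lower part $12f\mid m$, and $t$ acts on $Y^B$ as $\delta p^{-m/2}$ with $\delta=\pm1$. Lemma~\ref{key} for $z=t-\delta p^{-m/2}e$ gives $p^{m/2}\equiv\delta$ modulo all admissible primes. As $p^{m/2}$ is a power of $q^3$, a prime with $\ord_\ell(q)=3$ shows that $\delta=1$. Now Lemma~\ref{orders} gives $fD\mid m/2$, although $0<m/2<fN\leq fD$. This completes the proof of Proposition~\ref{simple}.\qed

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{flat}]
Suppose that $G\neq1$, and let $S$ be a minimal nontrivial subnormal subgroup. It is simple, so by Proposition~\ref{simple} it has prime order $p$. By Corollary~\ref{central}(b), no other prime divides $|G|$. Hence $G$ has a central subgroup $C$ of order $p$. As $V$ is faithful and homogeneous, the $G$-submodule $V^C$ is zero. But $\HH^2(C,\Lambda)$ is a quotient of $\Lambda^C$, so it vanishes, contrary to \eqref{special}.
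\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Hodge theory $b_1(X)=2\h^1(X,\,\O_X)$, so $\h^1(X,\,\O_X)=0$ if $X$ is simply connected. If $X$ is not simply connected, then Proposition~\ref{reduction} and Theorem~\ref{flat} show that $X$ is a complex torus of dimension $k>0$. Then $\h^1(X,\,\O_X)=k\neq0$.
\end{proof}

\begin{rem}
Every proof of Theorem~\ref{main} also proves the absolutely irreducible case of Theorem~\ref{flat}. Indeed, suppose that $G\neq1$ and that $V$ is absolutely irreducible. The class $(\alpha,0,0,0)\in\HH^2(G,\Lambda^{\oplus4})$ defines a flat K\"ahler manifold with tangent space $V\otimes_\Q\C^2$. It has no holomorphic $1$-forms. Its holomorphic $2$-forms are spanned by the product of the invariant inner product on $V$ with the area form on $\C^2$, which is symplectic. So it would contradict Theorem~\ref{main}. We do not know how to settle this case without the classification of finite simple groups.
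\end{rem}

\end{document}
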